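\documentclass[10pt,a4paper]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myques}[mythm]{Question}
\theoremstyle{definition}
\newtheorem{mydefn}[mythm]{Definition}
\theoremstyle{remark}
\newtheorem{myrem}[mythm]{Remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}

\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}
\newcommand{\Qb}{\overline{\bb{Q}}_p}
\newcommand{\Zb}{\overline{\bb{Z}}_p}
\newcommand{\Dt}{\widetilde{\bb{D}}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\spd}{Spd}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\title[Stalkwise Perfectoidness via Discs]{Stalkwise Perfectoidness via Discs and Nowhere Perfectoid \'Etale Towers}
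\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He proved that Shimura varieties at infinite level have perfectoid stalks, and that perfectoidness can be checked on stalks for limits of semi-stable affine schemes. We show that it cannot be checked on stalks for pro-finite \'etale towers. Every reduced affinoid space over $\bb{C}_p$ of pure dimension at least $2$ carries a pro-finite \'etale torsor under an abelian pro-$p$ group such that all completed residue fields are perfectoid, while no non-empty open subdiamond is a perfectoid space. We also characterize the stalkwise condition for arbitrary towers: it holds if and only if no non-constant disc lifts to the tower.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{mypara}
Let $X$ be a rigid analytic space over $C=\bb{C}_p$ and let $Y=\lim_n X_n$ be a tower of finite \'etale coverings of $X$. Since Scholze's work on Shimura varieties of Hodge type \cite{Sch15}, it has been a basic problem to decide when $Y$ is a perfectoid space (see \cite[Question 1.1]{BCH}). There is an obvious necessary condition: the completed residue field $\ca{H}(y)$ of each point $y$ of $Y$ must be a perfectoid field. A tower with this property is called \emph{stalkwise perfectoid}.

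For a $p$-adic analytic Galois tower over an algebraic variety, He \cite[1.17]{He26} deduced stalkwise perfectoidness from the injectivity of the geometric Sen action. This applies to all Shimura varieties, and it suffices for the vanishing of their completed cohomology above the middle degree, conjectured by Calegari and Emerton \cite{CE}. The step that remains between this result and perfectoidness is the following (cf. \cite[1.4]{He26}).
\end{mypara}

\begin{myques}\label{ques}
Is a stalkwise perfectoid \'etale tower over a smooth rigid space perfectoid?
\end{myques}

\begin{mypara}
He \cite[1.15]{He24} proved that perfectoidness can be checked on stalks for inverse limits of semi-stable affine schemes. In his appendix to \cite{BCH}, this method gives the perfectoidness of certain coverings of abelian varieties. For $p$-adic analytic groups, Rodr\'iguez Camargo \cite[3.3.5]{RC} conjectured that perfectoidness is equivalent to the non-degeneracy of the Sen morphism. Bellovin, Cai and Howe \cite{BCH} proved this over abelian varieties, and Qiu and Yu \cite{QY} showed that non-degeneracy is not necessary in general. A positive answer to \ref{ques}, combined with He's theorem, would give its sufficiency for algebraic towers. For large $p$, the perfectoidness of general Shimura varieties was recently obtained in \cite{Par, Can}.

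In this article, we answer \ref{ques} in the negative. The implication fails for Galois towers over the bidisc, and it fails on every open subset, even for the weakest notion of perfectoidness.
\end{mypara}

\begin{mythm}[{see \ref{thm:main}}]\label{intro-main}
Let $X$ be a non-empty reduced affinoid space over $C$ of pure dimension $d\geq 2$. Then, there is a pro-finite \'etale torsor $Y\to X$ under an abelian pro-$p$ group with the following properties:
\begin{enumerate}
\item For every point $y$ of $Y$, the field $\ca{H}(y)$ is perfectoid.
\item No non-empty open subdiamond of $Y$ is representable by a perfectoid space.
\end{enumerate}
If $X$ is connected, then $Y$ can be chosen connected.
\end{mythm}

\begin{mypara}
It is then natural to ask which geometric property the stalkwise condition expresses. The answer requires no Galois group, and so no Sen operator. Discs are allowed to be defined over complete extensions of $C$ (see \ref{para:disc}).
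\end{mypara}

\begin{mythm}[{see \ref{thm:disc}}]\label{intro-disc}
A tower of finite coverings of a rigid space $X$ over $C$ is stalkwise perfectoid if and only if no non-constant disc in $X$ lifts to the tower.
\end{mythm}

\begin{mypara}
Together with He's vanishing theorem, this gives a geometric criterion for the vanishing of \'etale cohomology above the middle degree (see \ref{cor:vanish}). We also show that the locus of non-perfectoid stalks can be far from algebraic: an \'etale tower can split completely over any prescribed holomorphically convex compact set and have perfectoid stalks everywhere else (see \ref{thm:convex}).
\end{mypara}

\begin{mypara}
The proof of \ref{intro-main} for the bidisc has three steps.
\begin{enumerate}
\item We glue countably many pairs of points of the perfectoid disc. Near the origin, a bounded function respecting the gluing comes modulo $p$ from a fixed finite level (see \ref{prop:glued}). Such functions cannot separate the origin from nearby points modulo $p$, whereas the functions on an affinoid perfectoid space can (see \ref{lem:separate}).
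\item We map the glued disc to the bidisc, as the graph of a rapidly convergent series $\sum_i p^{e_i}P_i(x)x^{1/p^i}$. The partial sums define algebraic curves whose thin tubular neighborhoods contain only small discs.
\item We construct Kummer coverings which split on these neighborhoods, and which force any lifted disc to stay close to the curves (see \ref{lem:kummer}). In the limit, the glued disc lifts and no non-constant disc does.
\end{enumerate}
The series in the second step is modelled on Wermer's version \cite{Wer} of Stolzenberg's polynomial hull without analytic discs in $\bb{C}^2$ \cite{Sto}. The obstruction in the first step is the analogue of a non-trivial Gleason part; see \cite{IP} for Gleason parts in complex hulls without discs. Our use of differentials to detect perfectoid fields follows Gabber--Ramero \cite[\S6]{GR} and He \cite[\S4]{He26}.
\end{mypara}

\begin{mypara}
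Our result has clear limits. The Galois group in \ref{intro-main} is constructed from infinitely many finite cyclic groups, and the base is affinoid. We do not decide \ref{ques} for $p$-adic analytic groups or for proper bases. Nor do we settle the two larger problems left by \cite{He26}, namely the perfectoidness of Shimura varieties at all primes and the Calegari--Emerton conjecture for non-Hermitian groups. Concerning the first, \ref{intro-main} shows that it is not a formal consequence of the perfectoidness of stalks and the \'etaleness of the tower.
\end{mypara}

\begin{mypara}
We fix the terminology in Section \ref{sec:notation} and prove the disc criterion in Section \ref{sec:disc}. The Kummer coverings are introduced in Section \ref{sec:kummer}, and the glued disc is studied in Section \ref{sec:glued}. In Section \ref{sec:tower} we construct the tower over the bidisc and show that its stalks are perfectoid. In Section \ref{sec:nowhere} we show that it is nowhere perfectoid and deduce the main theorem.
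\end{mypara}

\section{Notation and Conventions}\label{sec:notation}

\begin{mypara}
We fix a prime $p$ and an algebraic closure $\Qb$ of $\bb{Q}_p$, with valuation ring $\Zb$ and completion $C$. A \emph{complete field} is an extension of $C$ which is complete for a real absolute value extending that of $C$. A \emph{rigid space} is an adic space locally of finite type over $\spa(C,\ca{O}_C)$. The closed unit polydisc of dimension $d$ is denoted by $\bb{D}^d$.
\end{mypara}

\begin{mypara}
A \emph{tower} over a rigid space $X$ is an inverse system $(X_n)_{n\in\bb{N}}$ of rigid spaces with $X_0=X$ and with finite surjective transition morphisms. It is \emph{\'etale} if these morphisms are \'etale. We identify a tower with the diamond $Y=\lim_nX_n^{\diamond}$ over $\spd(C)$. We have $|Y|=\lim_n|X_n|$, and the open subdiamonds of $Y$ correspond to the open subsets of $|Y|$ (\cite[\S11, \S15]{Sch17}).

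An open subdiamond is called \emph{perfectoid} if it is representable by a perfectoid space over $C$. This is the weakest of the notions compared in \cite[\S2.1]{QY}. We say that $Y$ is \emph{nowhere perfectoid} if it has no non-empty perfectoid open subdiamond.
\end{mypara}

\begin{mypara}
For $y=(y_n)_n\in|Y|$, let $\ca{H}(y)$ be the completion of the union of the completed residue fields $\ca{H}(y_n)$. It is the fraction field of the $p$-adically completed stalk of $\ca{O}^+$ at $y$. The tower is \emph{stalkwise perfectoid} if all the fields $\ca{H}(y)$ are perfectoid. As $\ca{H}(y)$ depends only on the rank $1$ generization of $y$, we consider only points of rank $1$ when discussing this condition.
\end{mypara}

\begin{mypara}\label{para:disc}
A \emph{disc} in $X$ is a $C$-morphism $\gamma:\spa(L\langle t\rangle,\ca{O}_L\langle t\rangle)\to X$, where $L$ is a complete field. Let $\eta$ be the Gauss point of the source. The derivation $\df/\df t$ extends to $\ca{H}(\eta)$ and does not increase absolute values. We say that $\gamma$ is \emph{non-constant} if $\df(\gamma^*f)/\df t\neq 0$ in $\ca{H}(\eta)$ for some function $f$ defined near $\gamma(\eta)$. We say that $\gamma$ \emph{lifts} to the tower if it admits a compatible system of liftings to the $X_n$.
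\end{mypara}

\section{Derivations and Lifted Discs}\label{sec:disc}

A non-perfectoid stalk carries a non-zero bounded derivation (see \ref{lem:derivation}). Exponentiating this derivation produces a disc in the tower (see \ref{thm:disc}).

\begin{mydefn}
Let $L\subseteq L'$ be complete fields. A \emph{contracting derivation} $\partial:L\to L'$ is a $C$-linear derivation such that $|\partial x|\leq|x|$ for all $x\in L$.
\end{mydefn}

\begin{mylem}\label{lem:derivation}
Let $L$ be a complete field.
\begin{enumerate}
\item If $L$ is perfectoid, then every contracting derivation $L\to L'$ is zero.
\item If $L$ is not perfectoid and has a dense subfield $F$ of finite transcendence degree over $\Qb$, then there is a non-zero contracting derivation $L\to L$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) Put $c=\sup_{x\in\ca{O}_L}|\partial x|\leq1$. Any $x\in\ca{O}_L$ has the form $u^p+pv$ with $u,v\in\ca{O}_L$. Hence $c\leq|p|c$, so that $c=0$.

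(2) We use two results of Gabber--Ramero on a valued field $E$ of height $1$ over $\Qb$, with a valued algebraic closure $\overline{E}$. Firstly, $\Omega^1_{\ca{O}_E/\Zb}$ is torsion-free (\cite[6.5.20.(i)]{GR}). Secondly, if $\Omega^1_{\ca{O}_{\overline{E}}/\ca{O}_E}=0$, then the completion of $E$ is perfectoid (\cite[6.6.1, 6.6.6]{GR}).

Thus, $M=\Omega^1_{\ca{O}_F/\Zb}$ is a submodule of the finite-dimensional $F$-vector space $\Omega=\Omega^1_{F/\Qb}=M[1/p]$. Suppose that $M=\Omega$. Since $\Omega^1_{\ca{O}_{\overline{F}}/\Zb}$ is contained in $\overline{F}\otimes_F\Omega$, it is then generated by $M$. So $\Omega^1_{\ca{O}_{\overline{F}}/\ca{O}_F}=0$ and $L$ is perfectoid, contrary to the assumption. Therefore, $M\neq\Omega$.

For $\omega\in\Omega$, put $\|\omega\|=\inf\{|c|\mid c\in\Qb^\times,\ \omega\in cM\}$ (cf. the K\"ahler seminorm of \cite{Tem}). As $|\Qb^\times|$ is dense in $\bb{R}_{>0}$, this is a seminorm on the $F$-vector space $\Omega$ with $\|\df x\|\leq|x|$ for all $x\in F$. It is non-zero, since $\|\omega\|\geq1$ for $\omega\notin M$. It extends by continuity to $L\otimes_F\Omega$. The quotient by its kernel is a non-zero finite-dimensional normed space over the complete field $L$, on which all linear forms are bounded. After rescaling one of them, we obtain a non-zero $F$-linear map $\lambda:\Omega\to L$ with $|\lambda(\omega)|\leq\|\omega\|$. Then, $\lambda\circ\df$ extends by continuity to the required derivation.
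\end{proof}

\begin{mylem}\label{lem:dense}
Let $(x_1,\dots,x_d):X\to\bb{D}^d$ be a finite morphism and let $y$ be a point of a tower over $X$. Then, the algebraic closure of $\Qb(x_1,\dots,x_d)$ in $\ca{H}(y)$ is dense. In particular, a contracting derivation of $\ca{H}(y)$ which kills $x_1,\dots,x_d$ is zero.
\end{mylem}

\begin{proof}
The closure of $\Qb(x_1,\dots,x_d)$ in $\ca{H}(y)$ is the completed residue field of the image of $y$ in $\bb{D}^d$. Each $\ca{H}(y_n)$ is finite over this closure. By Krasner's lemma, it is generated over the closure by an element algebraic over $\Qb(x_1,\dots,x_d)$. This proves the density. The last assertion follows, as the characteristic is $0$.
\end{proof}

\begin{mypara}\label{para:taylor}
Let $\partial:L\to L$ be a contracting derivation. As $|p^{2k}/k!|\leq|p|^k$, the series
\begin{align}\label{eq:taylor}
\varphi_\partial(x)=\sum_{k\geq0}\frac{p^{2k}\,\partial^k(x)}{k!}\,t^k
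\end{align}
lies in $L\langle t\rangle$, and its Gauss norm is $|x|$. By the Leibniz rule, $\varphi_\partial:L\to L\langle t\rangle$ is a homomorphism of $C$-algebras.
\end{mypara}

\begin{mythm}\label{thm:disc}
Let $Y$ be a tower over a rigid space $X$, and let $y\in|Y|$ be a point of rank $1$. Then, $\ca{H}(y)$ is not perfectoid if and only if $y$ is the image of the Gauss point under a lifting to $Y$ of a non-constant disc in $X$. In particular, $Y$ is stalkwise perfectoid if and only if no non-constant disc lifts to it.
\end{mythm}

\begin{proof}
Suppose that $y$ is the image of the Gauss point $\eta$ under such a lifting. The restriction of $\df/\df t$ is a non-zero contracting derivation $\ca{H}(y)\to\ca{H}(\eta)$. So $\ca{H}(y)$ is not perfectoid by \ref{lem:derivation}.(1).

Conversely, suppose that $L=\ca{H}(y)$ is not perfectoid. We may assume that $X$ is affinoid, and choose a finite morphism $(x_1,\dots,x_d):X\to\bb{D}^d$. By \ref{lem:derivation}.(2) and \ref{lem:dense}, there is a contracting derivation $\partial:L\to L$ with $\partial x_i\neq0$ for some $i$. Composing the morphism $\spa(L\langle t\rangle,\ca{O}_L\langle t\rangle)\to\spa(L,\ca{O}_L)$ induced by $\varphi_\partial$ with the canonical morphisms $\spa(L,\ca{O}_L)\to X_n$, we obtain a lifted disc whose Gauss point maps to $y$. It is non-constant, since the coefficient of $t$ in $\varphi_\partial(x_i)$ is $p^2\partial x_i$.
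\end{proof}

\begin{mycor}\label{cor:vanish}
Let $(X_n)_{n\in\bb{N}}$ be a tower of finite \'etale coverings of a proper smooth $C$-scheme $X$. If no non-constant disc lifts to its analytification, then $\colim_nH^q_{\text{\rm\'et}}(X_n,\bb{Z}/p^r\bb{Z})=0$ for all $q>\dim(X)$ and $r\in\bb{N}$.
\end{mycor}

\begin{proof}
By \cite[9.11]{He26} with empty boundary, the conclusion holds provided that each residue field of the scheme $\lim_nX_n$ has perfectoid completion for each valuation of height $1$ extending that of $C$. These completions are of the form $\ca{H}(y)$, so \ref{thm:disc} applies.
\end{proof}

\section{Kummer Coverings with Prescribed Splitting}\label{sec:kummer}

We attach to a function $f$ an abelian \'etale covering which splits where $f$ is small and which makes derivations small elsewhere (see \ref{lem:kummer}). As a first application, we prescribe the stalks of a tower (see \ref{thm:convex}).

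\begin{mypara}\label{para:kummer}
In this section, we fix a reduced affinoid space $X$ with a finite morphism $(x_1,\dots,x_d):X\to\bb{D}^d$. For $f\in\ca{O}^+(X)$ and $m\in\bb{N}$, let $X(f,m)\to X$ be the finite \'etale $\mu_{p^m}^{d+1}$-torsor of $p^m$-th roots of the $d+1$ units
\begin{align}
1+p^2hf,\qquad h=1,x_1,\dots,x_d.
\end{align}
\end{mypara}

\begin{mylem}\label{lem:kummer}
We keep the notation of {\rm\ref{para:kummer}}.
\begin{enumerate}
\item The covering $X(f,m)$ has a section over the rational subset $\{|f|\leq|p|^m\}$ of $X$.
\item Let $y$ be a point of a tower over $X$ dominating $X(f,m)$, and let $\partial$ be a contracting derivation of $\ca{H}(y)$. Then, $|f(y)|\cdot\max_i|\partial x_i|\leq|p|^{m-2}$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) On this subset, we have $|\log(1+p^2hf)|\leq|p|^{m+2}$. Hence $\exp(p^{-m}\log(1+p^2hf))$ converges to a $p^m$-th root of $1+p^2hf$.

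(2) We have $1+p^2hf=v^{p^m}$ for some $v\in\ca{H}(y)$ with $|v|=1$. Applying $\partial$, we get $|\partial(hf)|\leq|p|^{m-2}$. We conclude by the identity $f\,\partial x_i=\partial(x_if)-x_i\,\partial f$.
\end{proof}

\begin{mythm}\label{thm:convex}
Let $K$ be a non-empty compact subset of the Berkovich spectrum of $\ca{O}(X)$. Assume that $K$ is holomorphically convex, i.e., for each point $x\notin K$ there is $f\in\ca{O}(X)$ with $|f(x)|>\sup_K|f|$. Then, there is a pro-finite \'etale torsor $Y\to X$ under an abelian pro-$p$ group such that for each point $y$ of rank $1$ with image $x$ in $X$,
\begin{enumerate}
\item $\ca{H}(y)=\ca{H}(x)$ if $x\in K$, and
\item $\ca{H}(y)$ is perfectoid if $x\notin K$.
\end{enumerate}
\end{mythm}

\begin{proof}
Fix a countable dense subset of $\ca{O}^+(X)$. Consider the pairs $(f,a)$, with $f$ in this subset and $a\in\bb{Q}_{>0}$, such that $\sup_K|f|\leq|p|^a$. Let $Y$ be the fibred product over $X$ of the coverings $X(f^k,\lfloor ka\rfloor)$, for all such pairs and all $k\geq1$. These torsors are trivial at each $x\in K$ by \ref{lem:kummer}.(1), which proves (1).

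If $x\notin K$, then $|f(x)|>|p|^a$ for one of the pairs. By \ref{lem:kummer}.(2), a contracting derivation $\partial$ of $\ca{H}(y)$ satisfies $|f(x)|^k\max_i|\partial x_i|\leq|p|^{ka-3}$ for all $k$. Hence $\partial x_i=0$ for all $i$, and (2) follows from \ref{lem:dense} and \ref{lem:derivation}.(2).
\end{proof}

\begin{myrem}
One can take for $K\subseteq\bb{D}^2$ the graph of any analytic function bounded by $1$ on the disc $\{|z|\leq|p|\}$. The resulting tower has perfectoid stalks at all divisorial points, but not over the Gauss point of this graph, which is in general transcendental.
\end{myrem}

\section{A Glued Perfectoid Disc}\label{sec:glued}

We impose a countable family of identifications on the perfectoid disc and estimate the coefficients of the functions which respect them (see \ref{prop:glued}).

\begin{mypara}
We fix a homomorphism $\bb{Z}[1/p]\to C^\times$, $\alpha\mapsto p^\alpha$, sending $1$ to $p$, and a homomorphism $\bb{Z}[1/p]\to C^\times$, $\alpha\mapsto\epsilon^\alpha$, with kernel $\bb{Z}$. For a root of unity $\xi$ of order prime to $p$, we denote by $\alpha\mapsto\xi^\alpha$ the unique homomorphism from $\bb{Z}[1/p]$ to the group generated by $\xi$ which sends $1$ to $\xi$. The \emph{level} $\ell(\alpha)$ of $\alpha\in\bb{Z}[1/p]$ is the least $n\in\bb{N}$ such that $p^n\alpha\in\bb{Z}$.

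For $k\in\bb{N}$, let $\Dt_k$ be the perfectoid disc $\{|x|\leq|p|^k\}$ over $C$. The elements of $\ca{O}^+(\Dt_k)$ are the series
\begin{align}
F=\sum_{\alpha\in\bb{N}[1/p]}c_\alpha x^\alpha
\end{align}
such that the $c_\alpha p^{k\alpha}$ lie in $\ca{O}_C$ and tend to $0$ along the filter of complements of finite sets. A $C$-point of $\Dt_k$ is given by a compatible system of values of the $x^\alpha$. We denote the origin by $o$.
\end{mypara}

\begin{mydefn}\label{defn:glued}
Put $N_m=p^{2m+2}-1$ for $m\geq1$. For integers $1\leq j\leq m$ and $\xi\in\mu_{N_m}(C)$, consider the two $C$-points of $\Dt_0$ given by
\begin{align}\label{eq:pair}
x^\alpha=p^{j\alpha}\xi^\alpha\qquad\text{and}\qquad x^\alpha=p^{j\alpha}\xi^\alpha\epsilon^{p^{m-1}\alpha}.
\end{align}
We call them a \emph{glued pair} of type $(j,m)$. A function on $\Dt_k$ is \emph{glued} if it takes the same value at the two points of each glued pair contained in $\Dt_k$.
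\end{mydefn}

At the two points \eqref{eq:pair}, we have $x^{N_m}=p^{jN_m}$, and the values of $x^{1/p^i}$ coincide for $0\leq i<m$.

\begin{myprop}\label{prop:glued}
Let $F=\sum_\alpha c_\alpha x^\alpha\in\ca{O}^+(\Dt_k)$ be glued, and put $d_\alpha=c_\alpha p^{(k+1)\alpha}$. Then, $|d_\alpha|<|p|$ whenever $\ell(\alpha)\geq2k+4$.
\end{myprop}

\begin{proof}
The $d_\alpha$ tend to $0$ and satisfy
\begin{align}\label{eq:decay}
|d_\alpha|\leq|p|^\alpha.
\end{align}
Put $v_n=p^{-\lfloor n/2\rfloor}$. Note that $\sum_{n\geq4}v_n\leq1$.

Let $\alpha$ have level $n\geq2k+4$, and assume that $|d_\alpha|\cdot|p|^{v_n}\geq|p|^2$. We claim that there is an exponent $\beta$ with
\begin{align}\label{eq:claim}
\ell(\beta)>n\qquad\text{and}\qquad|d_\beta|\geq|d_\alpha|\cdot|p|^{v_n}.
\end{align}
Put $m=\lceil n/2\rceil\geq k+1$. Evaluating $F$ at the glued pairs of type $(k+1,m)$, we get
\begin{align}
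\sum_\beta d_\beta\,(\epsilon^{p^{m-1}\beta}-1)\,\xi^\beta=0\qquad\text{for all }\xi\in\mu_{N_m}(C).
\end{align}
We multiply by $\xi^{-\alpha}$ and sum over $\xi$. This gives
\begin{align}\label{eq:class}
\sum_{\beta-\alpha\in N_m\bb{Z}[1/p]}d_\beta\,(\epsilon^{p^{m-1}\beta}-1)=0.
\end{align}
The root of unity $\epsilon^{p^{m-1}\alpha}$ has order $p^{n-m+1}$, and $n-m=\lfloor n/2\rfloor$. Hence
\begin{align}
|\epsilon^{p^{m-1}\alpha}-1|=|p|^{\frac{1}{p^{n-m}(p-1)}}\geq|p|^{v_n}.
\end{align}
The term of index $\alpha$ cannot be strictly larger than all the other terms of the convergent series \eqref{eq:class}. So there is $\beta\neq\alpha$ with $\beta-\alpha\in N_m\bb{Z}[1/p]$ and $|d_\beta|\geq|d_\alpha|\cdot|p|^{v_n}\geq|p|^2$. By \eqref{eq:decay}, both $\alpha$ and $\beta$ lie in the real interval $[0,2]$. If we had $\ell(\beta)\leq n$, then $p^n(\beta-\alpha)$ would be a non-zero integer divisible by $N_m$, of real absolute value at most $2p^n\leq2p^{2m}<N_m$. This is impossible, and the claim follows.

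Suppose now that $|d_{\alpha_0}|\geq|p|$ for some $\alpha_0$ of level at least $2k+4$. Applying \eqref{eq:claim} repeatedly, we obtain exponents $\alpha_0,\alpha_1,\dots$ of strictly increasing levels $n_0<n_1<\cdots$ with
\begin{align}
|d_{\alpha_r}|\geq|p|^{1+v_{n_0}+\cdots+v_{n_{r-1}}}.
\end{align}
The hypothesis of the claim holds at each step, because $\sum_{n\geq4}v_n\leq1$. Hence $|d_{\alpha_r}|\geq|p|^2$ for all $r$, which contradicts the fact that the $d_\alpha$ tend to $0$.
\end{proof}

\begin{myrem}
One cannot argue on a single fibre of the coordinate $x$. The characters of finite order of $\bb{Z}_p$ satisfy non-trivial convergent linear relations over $C$ (\cite{FM}), so the values of $F$ on a fibre do not determine its components there. This is why the number of glued pairs has to grow quickly with $m$.
\end{myrem}

\begin{mycor}\label{cor:glued}
For each $k\in\bb{N}$, there is a $C$-point $\tau$ of $\Dt_k$ with $x(\tau)\neq0$ such that $|F(\tau)-F(o)|\leq|p|$ for every glued $F\in\ca{O}^+(\Dt_k)$.
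\end{mycor}

\begin{proof}
Put $q=p^{2k+4}$ and choose $\tau$ with $|x(\tau)|=|p|^{k+1+q}$. With the notation of \ref{prop:glued}, we have $|F(\tau)-F(o)|\leq\sup_{\alpha>0}|d_\alpha|\cdot|p|^{q\alpha}$. If $\ell(\alpha)\geq2k+4$, then $|d_\alpha|<|p|$. Otherwise, $q\alpha\geq1$ and $|d_\alpha|\leq1$.
\end{proof}

\section{A Stalkwise Perfectoid Tower over the Bidisc}\label{sec:tower}

We construct an \'etale tower over $X=\bb{D}^2=\spa(C\langle z,w\rangle,\ca{O}_C\langle z,w\rangle)$ adapted to a dense family of glued discs (see \ref{lem:graph}), and we prove that its stalks are perfectoid (see \ref{prop:stalkwise}).

\begin{mypara}\label{para:construction}
We enumerate the countable set $\Zb^2$ as $(a_j,b_j)_{j\geq1}$. For $i\geq1$, put
\begin{align}
P_i(x)=\prod_{1\leq j\leq m\leq i}\bigl(x^{N_m}-p^{jN_m}\bigr)\in\bb{Z}[x].
\end{align}
We define integers $1=e_1<e_2<\cdots$ by induction. Suppose that $e_1,\dots,e_n$ have been chosen, and put
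\begin{align}
g_n(s)&=\sum_{i=1}^np^{e_i}P_i(s^{p^n})\,s^{p^{n-i}}\in\bb{Z}[s],\\
\Delta_n(x)&=\prod_{s^{p^n}=x}\ \prod_{\zeta\in\mu_{p^n}\setminus\{1\}}\bigl(g_n(\zeta s)-g_n(s)\bigr)\in\Zb[x],\label{eq:Delta}\\
f_n(z,w)&=\prod_{j=1}^n\ \prod_{s^{p^n}=z-a_j}\bigl(w-b_j-g_n(s)\bigr)\in\Zb[z,w].\label{eq:fn}
\end{align}
The monomials of $g_n$ with exponent prime to $p$ are exactly those of its last summand. So $g_n(\zeta s)\neq g_n(s)$ as polynomials for $\zeta\in\mu_{p^n}\setminus\{1\}$, and $\Delta_n\neq0$. Let $\lambda_n\in\Zb$ be the leading coefficient of $\Delta_n$, and put
\begin{align}
\delta_n=|\lambda_n|\cdot|p|^{n(1+\deg\Delta_n)}\leq|p|^n.
\end{align}
We choose $e_{n+1}>e_n$ so large that
\begin{align}\label{eq:choice}
|p|^{e_{n+1}-n-2}\leq\delta_n^{\,np^n}.
\end{align}

Finally, with the notation of \ref{para:kummer} for the coordinates $(z,w)$, we put
\begin{align}\label{eq:tower}
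X_n=X(f_1,e_2)\times_X\cdots\times_XX(f_n,e_{n+1}),\qquad Y=\lim_nX_n^\diamond.
\end{align}
Thus, $Y\to X$ is a pro-finite \'etale torsor under an abelian pro-$p$ group.
\end{mypara}

\begin{mypara}\label{para:graph}
Consider the function
\begin{align}
g=\sum_{i\geq1}p^{e_i}P_i(x)\,x^{1/p^i}\in\ca{O}^+(\Dt_0),
\end{align}
whose $n$-th partial sum is $g_n(x^{1/p^n})$. For $j\geq1$, let $\iota_j:\Dt_0\to X$ be the morphism given by $z=a_j+x$ and $w=b_j+g$.
\end{mypara}

\begin{mylem}\label{lem:graph}
The morphism $\iota_j$ has the following properties:
\begin{enumerate}
\item It sends the two points of any glued pair to the same point of $X$.
\item For each $n\geq j$, it factors through the rational subset $W_n=\{|f_n|\leq|p|^{e_{n+1}}\}$.
\item For any closed polydisc $V\subseteq X$ centered at $(a_j,b_j)$, we have $\iota_j(\Dt_k)\subseteq V$ for all large $k$.
\end{enumerate}
\end{mylem}

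\begin{proof}
(1) Consider a glued pair of type $(j',m)$. The summands of $g$ of index $i\geq m$ vanish at both points. The function $x$ and the summands of index $i<m$ take the same values at both points.

(2) By \eqref{eq:fn}, the function $\iota_j^*f_n$ is divisible in $\ca{O}^+(\Dt_0)$ by $g-g_n(x^{1/p^n})$, which is divisible by $p^{e_{n+1}}$.

(3) The supremum of $|g|$ on $\Dt_k$ is at most $\max_i|p|^{e_i+k/p^i}$. This tends to $0$ as $k\to\infty$.
\end{proof}

\begin{myprop}\label{prop:stalkwise}
The tower $Y$ of \eqref{eq:tower} is stalkwise perfectoid.
\end{myprop}

\begin{proof}
Suppose that $L=\ca{H}(y)$ is not perfectoid. By \ref{lem:derivation}.(2) and \ref{lem:dense}, there is a contracting derivation $\partial:L\to L$ with $\rho=\max(|\partial z|,|\partial w|)>0$. For each $n$ with $|p|^n<\rho$, we deduce from \ref{lem:kummer}.(2) and \eqref{eq:choice} that
\begin{align}\label{eq:small}
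|f_n(z,w)|\leq\rho^{-1}|p|^{e_{n+1}-2}<\delta_n^{\,np^n}\qquad\text{in }L.
\end{align}
Let $\overline{L}$ be an algebraic closure of $L$. We distinguish two cases.

Assume firstly that $\partial z\neq0$, and take $n$ with $|p|^n<|\partial z|$. The product \eqref{eq:fn} has $np^n$ factors. By \eqref{eq:small}, there are $j\leq n$ and $s\in\overline{L}$ such that
\begin{align}\label{eq:near}
s^{p^n}=z-a_j\qquad\text{and}\qquad|w-b_j-g_n(s)|<\delta_n.
\end{align}
For any $a\in C$, we have $|z-a|\geq|\partial(z-a)|>|p|^n$. Factoring $\Delta_n$ over $C$, we get $|\Delta_n(z-a_j)|\geq\delta_n$. All the factors in \eqref{eq:Delta} have absolute value at most $1$, so that
\begin{align}\label{eq:apart}
|g_n(\zeta s)-g_n(s)|\geq\delta_n\qquad\text{for all }\zeta\in\mu_{p^n}\setminus\{1\}.
\end{align}
Any $\sigma\in\gal(\overline{L}/L)$ is an isometry fixing $w-b_j$. Hence $|g_n(\sigma(s))-g_n(s)|<\delta_n$ by \eqref{eq:near}, and $\sigma(s)=s$ by \eqref{eq:apart}. Thus $s\in L$, and $|\partial z|=|p^ns^{p^n-1}\partial s|\leq|p|^n$. This contradicts the choice of $n$.

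Assume now that $\partial z=0$, so that $\partial w\neq0$. The homomorphism $\varphi_\partial$ of \eqref{eq:taylor} fixes $z$ and the elements of $C$. Hence $\varphi_\partial(f_n(z,w))=f_n(z,\varphi_\partial(w))$ is a product of $np^n$ factors of the form $\varphi_\partial(w)-c$ with $c\in\overline{L}$. In each factor, the coefficient of $t$ is $p^2\partial w$. As the Gauss norm is multiplicative and $\varphi_\partial$ is an isometry, we get
\begin{align}
|p^2\partial w|^{np^n}\leq|f_n(z,w)|.
\end{align}
By \eqref{eq:small}, it follows that $|p^2\partial w|<\delta_n\leq|p|^n$ for all large $n$. This is again a contradiction.
\end{proof}

\section{Failure of Perfectoidness}\label{sec:nowhere}

We lift a glued disc into any given open subset of the tower, and we deduce that this subset is not perfectoid (see \ref{prop:nowhere}). The main theorem then follows by Noether normalization (see \ref{thm:main}).

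\begin{mylem}\label{lem:separate}
Let $U=\spa(R,R^+)$ be an affinoid perfectoid space over $C$, and let $u\neq u'$ be two $C$-points of $U$. Then, there is $f\in R^+$ with $|f(u)-f(u')|>|p|$.
\end{mylem}

\begin{proof}
By the tilting equivalence \cite[5.2]{Sch12}, $u$ and $u'$ induce distinct homomorphisms $R^\flat\to C^\flat$. So there is $h\in R^{\flat+}$ with $h(u)\neq h(u')$. After replacing $h$ by $h^{1/p^r}$ for a large $r$, we may assume that $|h(u)-h(u')|>|p|$. The map $\sharp:\ca{O}_{C^\flat}\to\ca{O}_C$ preserves absolute values and is additive modulo $p$. Hence $f=h^\sharp$ has the required property.
\end{proof}

\begin{myprop}\label{prop:nowhere}
The tower $Y$ of \eqref{eq:tower} is nowhere perfectoid.
\end{myprop}

\begin{proof}
Suppose the contrary. Then, $Y$ has a non-empty affinoid perfectoid open subdiamond $U$. It contains the preimage of a non-empty open subset $U_r\subseteq X_r$ for some $r$. The image of $U_r$ in $X$ is open and non-empty. It therefore contains a classical point, a polydisc around this point, and thus one of the points $(a_j,b_j)$. After enlarging $r$ and replacing $U_r$ by its preimage, we may assume that $r\geq j$.

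As $X_r\to X$ is \'etale and $C$ is algebraically closed, there are a closed polydisc $V$ centered at $(a_j,b_j)$ and a section $V\to U_r$. For each $n>r$, we fix a section of $X(f_n,e_{n+1})$ over $W_n$ by \ref{lem:kummer}.(1). By \ref{lem:graph}.(2, 3), there is $k$ such that the restriction of $\iota_j$ to $\Dt_k$ factors through $V$ and through all the $W_n$ with $n>r$. Composing with the chosen sections, we obtain a lifting
\begin{align}
\widetilde{\iota}:\Dt_k\longrightarrow U\subseteq Y
\end{align}
of $\iota_j$. It is a morphism between representable diamonds over $\spd(C)$, i.e., a morphism of perfectoid spaces over $C$.

By construction, the image of a $C$-point under $\widetilde{\iota}$ depends only on its image under $\iota_j$. So for each $f\in\ca{O}^+(U)$, the function $\widetilde{\iota}^{\,*}f\in\ca{O}^+(\Dt_k)$ is glued by \ref{lem:graph}.(1). Let $\tau$ be the point given by \ref{cor:glued}, and put $u=\widetilde{\iota}(o)$ and $u'=\widetilde{\iota}(\tau)$. Then, $|f(u)-f(u')|\leq|p|$ for all $f\in\ca{O}^+(U)$. On the other hand, $u\neq u'$, since $z(u')-z(u)=x(\tau)\neq0$. This contradicts \ref{lem:separate}.
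\end{proof}

\begin{mythm}\label{thm:main}
Let $Z$ be a non-empty reduced affinoid space over $C$ of pure dimension $d\geq2$. Then, there is a pro-finite \'etale torsor over $Z$ under an abelian pro-$p$ group which is stalkwise perfectoid and nowhere perfectoid. If $Z$ is connected, then the torsor can be chosen connected.
\end{mythm}

\begin{proof}
For $Z=\bb{D}^2$, the tower $Y$ has both properties by \ref{prop:stalkwise} and \ref{prop:nowhere}.

Consider next $\bb{D}^d=\bb{D}^2\times\bb{D}^{d-2}$. Let $Y'$ be the tower over $\bb{D}^{d-2}$ obtained by extracting all the $p$-power roots of $1+px_i$, for each coordinate $x_i$. It is a rational subset of a perfectoid torus, and so it is perfectoid. Put $Y_d=Y\times_{\spd(C)}Y'$. Any non-empty open subdiamond $U$ of $Y_d$ contains a $C$-point $(y,y')$. If $U$ were perfectoid, then its fibre over $y'$ would be a fibred product of perfectoid spaces, hence a non-empty perfectoid open subdiamond of $Y$. Thus, $Y_d$ is nowhere perfectoid.

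In general, choose a finite morphism $\pi:Z\to\bb{D}^d$ by Noether normalization, and let $Y_Z$ be the pullback of $Y_d$. The completed residue field $L$ of a point of $Y_Z$ contains those of its images in $Y$ and $Y'$, which are perfectoid. By \ref{lem:derivation}.(1), a contracting derivation $L\to L$ vanishes on these two subfields, and so on the coordinates of $\bb{D}^d$. Hence $L$ is perfectoid by \ref{lem:dense} and \ref{lem:derivation}.(2).

As $Z$ is reduced of pure dimension $d$ in characteristic $0$, the morphism $\pi$ is \'etale on a dense Zariski open subset. The image in $Z$ of a non-empty open subdiamond of $Y_Z$ is open. So it contains a classical point of the \'etale locus, near which $\pi$ is an open immersion. Therefore, each non-empty open subdiamond of $Y_Z$ contains one which is isomorphic to a non-empty open subdiamond of $Y_d$. This proves that $Y_Z$ is nowhere perfectoid.

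Finally, assume that $Z$ is connected, and let $G$ be the group of the torsor $Y_Z$. A compatible choice of connected components at the finite levels defines a connected torsor $Y_Z^\circ$ under a closed subgroup $H\subseteq G$. As $G\to G/H$ has a continuous section, $Y_Z$ is the product of $Y_Z^\circ$ with the profinite set $G/H$. The product of a perfectoid space with a profinite set is perfectoid, so $Y_Z^\circ$ is nowhere perfectoid. Its completed residue fields are among those of $Y_Z$, so it is stalkwise perfectoid.
\end{proof}

\begin{myrem}
For the tower \eqref{eq:tower}, the $p$-adic completion of $\colim_n\ca{O}^+(X_n)$ is not perfectoid, since otherwise $Y$ would be affinoid perfectoid. Yet each $X_n$ is smooth, the transition morphisms are finite \'etale, and all the stalks are perfectoid. Hence, in the valuative criterion \cite[1.15]{He24}, the hypothesis on the integral models cannot be replaced by these conditions on the generic fibres.
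\end{myrem}

\end{document}
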